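# Nearest-Neighbor Conduction in the Tunneling Networks of Metal-Insulator Composites

Claude

*Autonomous unpublished manuscript*

**Abstract**

In a composite of separated metallic particles every pair is coupled by tunneling, yet the conduction is often analyzed as if only nearest neighbors were connected. We prove that this reduction is asymptotically exact, prefactor included, when the particle diameter $D$ is large compared with the tunneling length $\xi$. For arbitrary packings we give an error bound that is optimal up to a constant factor. For equilibrium hard spheres, at any density, we show that the error stays small in arbitrarily large samples. It is exponentially small in $D/\xi$ for the bulk conductance, and it decays as a stretched exponential, with the exact exponent 3/4, for the current through a local probe.

&nbsp;

When the particles of a metal-insulator composite do not touch, current passes between them by tunneling. Two spheres whose centers are a distance $r$ apart are joined by the conductance

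$$g(r)=g_0\exp[-2(r-D)/\xi]. \tag{1}$$

Toker et al. [1] called the resulting system the all-connected tunneling network (ACTN), and asked why it can obey percolation theory. From current maps obtained by conductance atomic force microscopy (C-AFM) they concluded that, for particles much larger than the tunneling range, only the nearest-neighbor sub-network conducts. Their evidence was the fractal dimension of the maps. It provides neither a precise definition of a nearest neighbor nor an estimate of the error.

Later work largely avoided the cut-off. Ambrosetti et al. [2] solved the full network numerically and showed that the critical path approximation [3] reproduces it, with a fitted prefactor. Effective medium theory and simulations then found a threshold for a partly occupied lattice at large $D/\xi$, but none for equilibrium hard spheres [4]. The closest rigorous result known to us is Faggionato's [5], which gives the asymptotics of the *logarithm* of the conductivity for hopping between Poisson points. Controlled reductions to neighbors exist for the different problem of close inclusions in a conducting matrix [6], and dense geometric networks can be sparsified if the retained bonds are reweighted [7]. None of these works bounds the *ratio* of the conductance of the ACTN to that of its nearest-neighbor part.

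In this letter we bound that ratio. The basic idea is that impenetrability forces every other bond to be shunted by a chain of strictly shorter ones. The gain in length is small near a large void, and a large sample contains large voids. Most of the work therefore goes into showing that the current does not concentrate there.

We measure lengths in units of $D$ and conductances in units of $g_0$, and put $\lambda=2D/\xi\ge1$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. Particles $i$ and $j$ are called *nearest neighbors* if

$$r_{ik}^2+r_{kj}^2>r_{ij}^2\quad\text{for every other particle }k. \tag{2}$$

These pairs form the Gabriel graph [8] of the centers. Two disjoint sets of particles, $A$ and $B$, serve as electrodes at potentials 1 and 0. Let $G$ be the conductance between them in the ACTN, and $G_n\le G$ the conductance when only nearest-neighbor bonds are kept. Any intermediate network, such as that of Voronoi neighbors, has a conductance between the two.

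Our first result holds for every packing of $N$ spheres and every choice of electrodes. With $\Delta(r)=\sqrt{r^2+1}-r$,

$$1-\frac{G_n}{G}\le C\,e^{-\lambda\Delta(\ell)},\qquad \ell=1+\frac1\lambda\max\Big\{0,\ln\frac NG\Big\}. \tag{3}$$

The bound is attained up to a constant factor. Thus $\lambda\gg1$ and $\lambda^2\gg\ln(N/G)$ are the exact conditions under which the reduction holds regardless of the microstructure.

Our second result removes the dependence on $N$ for the two models of Ref. [4]. The sample is the cube $[0,L]^3$, with integer $L\ge2$, and the free particles have centers in $[0,L]^2\times[1,L-1]$. In the continuum model they are grand canonical hard spheres of activity $z>0$. In the lattice model they occupy the integer points independently, with probability $z/(1+z)$. The electrode $B$ is a plate of spheres at the integer points of the bottom face. The electrode $A$ is either a similar plate on the top face or a single sphere, the *tip*, centered anywhere on that face.

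Put $a=\max(1,z^{-1/3})$, which sets the scale of the particle spacing, and $\kappa=\lambda/a$. For $\kappa\ge C$, all $z$ and all $L$, the ensemble averages obey

$$\langle G/G_n\rangle-1\le Ce^{-c\kappa}+Ce^{-c(L/a)^2}\qquad\text{(plates)}, \tag{4}$$

$$\langle G/G_n\rangle-1\le C\exp(-c\kappa^{3/4})\qquad\text{(tip)}. \tag{5}$$

The exponent 3/4 is exact. In the continuum model at fixed $z$, with the tip at the center of the top face,

$$\langle G/G_n\rangle-1\ge\exp(-C_z\lambda^{3/4}) \tag{6}$$

for all large $\lambda$ and all $L\ge C_z\lambda^{1/4}$, where $C_z$ depends only on $z$. No assumption is made about the phase of the system or its distance from a threshold.

We use the two standard variational principles [9]. By Dirichlet's principle, $G$ is the minimum of $E(u)=\sum g_{ij}(u_i-u_j)^2$ over potentials with the prescribed electrode values, the sum running over unordered pairs. We denote the minimizer by $\varphi$, and the nearest-neighbor part of $E$ by $E_n$. By Thomson's principle, $1/G$ is the minimum of $\|I\|^2=\sum I_{ij}^2/g_{ij}$ over unit flows from $A$ to $B$.

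We begin with Eq. (3). Take a pair $i,j$ that are not nearest neighbors. Among the chains of particles from $i$ to $j$ that minimize the sum of the squared link lengths, fix one with the most links. Call it $\gamma_{ij}$, and let $n_{ij}$ be its number of links. The sum is at most $r_{ij}^2$. Each link satisfies Eq. (2), since otherwise it could be split without raising the sum, and so $n_{ij}\ge2$. This property of the Gabriel graph is known from wireless routing [10].

Now fix a nearest-neighbor bond $e$ of length $r$, and a pair whose chain contains $e$. Put $\mu=r_{ij}^2-r^2$. The other links have lengths at least 1, and their squares sum to at most $\mu$. Hence $\mu\ge1$, $n_{ij}\le\mu+1$, and $i$ and $j$ lie within distance $\mu$ of the respective ends of $e$. A ball of radius $s$ contains at most $(2s+1)^3$ centers, so at most $(2h+3)^6$ such pairs have $h\le\mu<h+1$. Moreover $r_{ij}-r=\sqrt\mu\,\Delta(r/\sqrt\mu)\ge\sqrt\mu\,\Delta(r)$, because $\Delta$ is decreasing. With $t=\lambda\Delta(r)$ we obtain

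$$\sum_{\gamma_{ij}\ni e}\frac{n_{ij}g_{ij}}{g_e}\le\varepsilon(r)\equiv\sum_{h\ge1}(h+1)(2h+3)^6e^{-t\sqrt h}\le C(1+t^{-16})\,e^{-t}. \tag{7}$$

The function $\varepsilon$ is increasing. As in the usual comparison of networks by paths [11], we apply the Cauchy-Schwarz inequality along each chain. For any potential $u$, and any set $\mathcal P$ of pairs whose chains have no link longer than $s$, Eq. (7) gives

$$\sum_{\mathcal P}g_{ij}(u_i-u_j)^2\le\varepsilon(s)\,E_n(u). \tag{8}$$

For the remaining pairs we sum over shells of unit thickness:

$$\sum_{j:\,r_{ij}>\rho}g_{ij}\le C\rho^3g(\rho)\qquad(\rho\ge1). \tag{9}$$

Let $u$ be the potential of the nearest-neighbor network, so that $0\le u\le1$. Choose $s=\ell+3\lambda^{-1}\ln\ell$ and $\rho=\sqrt{s^2+1}\le5\ell$. Pairs with $r_{ij}\le\rho$ have no link longer than $s$, because $\mu\ge1$. Therefore

$$G\le E(u)\le[1+\varepsilon(s)]\,G_n+CN\rho^3g(\rho).$$

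Since $Ng(\ell)\le G$ and $g(\rho)=g(\ell)\,\ell^{-3}e^{-\lambda\Delta(s)}$, the last term is at most $CGe^{-\lambda\Delta(s)}$. Since $|\Delta'(r)|\le1/(2r^2)$, we have $\lambda\Delta(s)\ge\lambda\Delta(\ell)-1$. This proves Eq. (3) when $\lambda\Delta(\ell)\ge2$, and otherwise Eq. (3) is trivial.

To see that the bound is optimal, place three centers on a right triangle with legs $r\ge1$ and 1. Let $B$ be the two ends of the unit leg, and $A$ the third particle. Only the hypotenuse is discarded, so $G_n=g(r)$ and $G=g(r)[1+e^{-\lambda\Delta(r)}]$. As $\ell\le r+\lambda^{-1}\ln3$, the relative error is at least $\frac14e^{-\lambda\Delta(\ell)}$. Widely separated copies connected in parallel give the same estimate with arbitrarily large $N$.

We turn now to Eqs. (4) and (5). Let $f(\Lambda)$ be the fraction of the power in the ACTN that is dissipated in bonds longer than $\Lambda$. We first bound $G/G_n$ in terms of $f$.

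Take $1\le\Lambda_0\le\lambda$ and $\Lambda_k=2^k\Lambda_0$. Let $J$ be the current at unit voltage, so that $\|J\|^2=G$. Split its part on the discarded bonds into $J_0$, on lengths up to $\Lambda_0$, and $J_k$, on lengths in $(\Lambda_{k-1},\Lambda_k]$. Rerouting $J_k$ along the chains produces a flow $K_k$ on nearest-neighbor bonds. By Cauchy-Schwarz and Eq. (7),

$$\frac{K_k(e)^2}{g_e}\le\varepsilon(\Lambda_k)\sum_{\gamma_{ij}\ni e}\frac{J_k(ij)^2}{n_{ij}g_{ij}},$$

and summing over $e$ gives $\|K_k\|^2\le\varepsilon(\Lambda_k)\|J_k\|^2$. The total change $\sum_k(K_k-J_k)$ has no sources, so it is orthogonal to $J$. Thomson's principle then yields

$$\frac{G^2}{G_n}\le G+\sum_k\|J_k\|^2+\Big\|\sum_kK_k\Big\|^2\le G+\sum_k\big[1+2^{k+1}\varepsilon(\Lambda_k)\big]\|J_k\|^2 .$$

Here $\|J_0\|^2\le G\min\{1,\varepsilon(\Lambda_0)\}$ by Eq. (8), and $\|J_k\|^2\le Gf(\Lambda_{k-1})$ for $k\ge1$. Since $\Delta(r)\ge1/(3r)$ for $r\ge1$, Eq. (7) gives $\varepsilon(\Lambda_k)\le C2^{16k}$. Thus

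$$\frac G{G_n}-1\le Ce^{-\lambda/3\Lambda_0}+C\sum_{k\ge0}2^{17k}f(\Lambda_k). \tag{10}$$

The central estimate is the following. There is an absolute constant $C_0\ge24$ such that, whenever $\Lambda=L/m\ge C_0a$ with integer $m$,

$$\langle f(\Lambda)\rangle\le Ce^{-\lambda\Lambda/4}+C\exp[-c\nu(\Lambda/a)^3], \tag{11}$$

where $\nu=1$ for the tip and $\nu=m^2$ for plates.

Granting this, choose $\Lambda_0$ so that $L/\Lambda_0$ is an integer (possibly negative) power of 2. Each $\Lambda_k$ is then either of the form $L/m$, or at least $2L$, in which case $f(\Lambda_k)=0$. For plates take $C_0a\le\Lambda_0<2C_0a$, and note that $\nu(\Lambda_k/a)^3\ge2^k(L/a)^2$. For the tip take $\Lambda_0$ between $C_0a\kappa^{1/4}$ and twice that value. In both cases $\Lambda_0\le\lambda$ for large $\kappa$, and summing Eq. (11) in Eq. (10) gives Eqs. (4) and (5).

The proof of Eq. (11) rests on two facts about filling voids. Partition the cube into $m^3$ *boxes* of side $\Lambda$, and each box into 512 *cells* of side $\Lambda/8$. An empty cell can be filled with centers at distance at least 1 from its boundary, whatever the configuration outside. The available region contains at least $(\Lambda/40)^3$ unit cubes at mutual distance at least 1. In either model, the partition function of the fillings is therefore at least

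$$Z=(1+z)^{(\Lambda/40)^3}\ge\exp[c(\Lambda/a)^3].$$

Let $W$ be a set of $n$ cells and $F\ge0$ a function of the configuration. When $W$ is empty, let $\bar F$ be the Gibbs average of $F$ over the fillings of $W$. Distinct pairs of a configuration and a filling give distinct configurations, and their weights multiply. Hence

$$\langle \mathbf 1_{W\text{ empty}}\,\bar F\rangle\le Z^{-n}\langle F\rangle. \tag{12}$$

The second fact is that filling cannot push much dissipation out of a region. For a region $U$, let $p(U)$ be the fraction of the power dissipated in bonds with at least one end in $U$. Suppose that any number of particles are added in $U$, each within $4\Lambda$ of an old one, and mark the new network by a prime. We claim that

$$p(U)\le Mp'(U),\qquad M=Ce^{9\lambda\Lambda}. \tag{13}$$

It is essential that $M$ does not depend on how many particles are added.

To prove this, let $I$ and $I'$ be the unit currents. Write $I'=I'_o+I'_+$, where $I'_+$ is the part on bonds touching a new particle. Merge each new particle with an old one within $4\Lambda$. This turns $I'_+$ into a flow $K$ on old bonds. An old bond receives at most $(8\Lambda+1)^6$ bonds, and its conductance is at least $e^{-8\lambda\Lambda}$ times that of each. Hence $\|K\|^2\le Ce^{9\lambda\Lambda}\|I'_+\|^2$.

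Both $I'_o+K$ and $I$ are unit flows in the old network. The flow $I-I'_o$ derives from a potential that is constant on each electrode, so it is orthogonal to their difference $K-(I-I'_o)$. It follows that $\|I-I'_o\|\le\|K\|$. Restricting the norm to bonds touching $U$, we get

$$\|I\|_U\le\|I'_o\|_U+\|K\|\le\sqrt M\,\|I'\|_U .$$

Adding particles lowers the resistance, so $\|I\|\ge\|I'\|$, and Eq. (13) follows.

Next we describe the voids, using a block construction of the type of Ref. [12]. A box is *good* if each of its cells contains a center, and *bad* otherwise. Boxes are adjacent if they share at least a corner. Below the bottom face we append one extra layer of boxes, declared good and at potential zero. The *core* is the cluster of good boxes that contains this layer, and the *holes* are the connected components of its complement.

For a hole $H$, let $S_H$ be its boxes adjacent to the core, let $\partial H$ be the core boxes adjacent to $H$, and put $n_H=|S_H|$. All boxes of $S_H$ are bad, and $|\partial H|\le26n_H$. We need the following lemma of Timár [13]. If the cycles of a graph are generated by triangles, as they are here, then the outer boundary of a connected set within any one component of its complement is connected. Applied to the core and to $H$, it shows that $S_H$ and $\partial H$ are connected.

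The hole $H$ lies in a cube of at most $n_H^3$ boxes. This is trivial if $n_H\ge m$. Otherwise, enclose $S_H$ in a cube of side $n_H$ boxes. The complement of that cube is connected, meets the core and avoids $S_H$, so it avoids $H$.

A given box belongs to at most $(26e)^n\le71^n$ connected sets of $n$ boxes, and one cell can be chosen in each box of such a set in $512^n$ ways. Put $q=512\cdot71/Z$, and fix $C_0$ so large that $q\le\min(e^{-2},Z^{-1/2})$. Equation (12) with $F=1$ gives, for every box $b$,

$$\mathrm{Prob}(b\text{ lies in a hole with }n_H=n)\le(2n+1)^3q^n. \tag{14}$$

Let $\Omega$ be the event that some core box contains a particle of $A$. If $\Omega$ fails for the tip, its box lies in a hole. If $\Omega$ fails for plates, the whole top layer lies in one hole, and $S_H$ meets all $m^2$ columns. By Eq. (14), $\Omega$ fails with probability at most $Cq^{\nu/2}$. This is the second term of Eq. (11).

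Assume now that $\Omega$ holds. To each box $b$ of the sample we attach a connected set $Y_b$ of core boxes and a number $n_b$. If $b$ is in a hole $H$, then $Y_b=\partial H$ and $n_b=n_H$. If $b$ is in the core, then $Y_b$ consists of $b$ and the core boxes adjacent to it, and $n_b=1$. For adjacent boxes these sets intersect. Let $T_b$ be the smallest interval containing the values of $\varphi$ in $Y_b$, and $O_b$ its length.

Centers in touching cells are less than $\Lambda/2$ apart. Two centers in a connected set $Y$ of good sample boxes are therefore joined by a self-avoiding chain of at most $512|Y|$ such links. If $Y_b$ meets the extra layer, each of its connected pieces within the sample contains a particle of $B$, at potential zero. In either case Cauchy-Schwarz gives

$$O_b^2\le Cn_b\,G\,p(Y_b)/g(\Lambda/2). \tag{15}$$

Define a trial potential $\psi$ by replacing the value of $\varphi$ at each particle of box $b$ with the nearest point of $T_b$. This changes nothing in the core. It also preserves the electrode values. Indeed, a hole that meets the bottom layer borders the extra layer. A hole that meets the top plate borders a core box of the top layer, because $\Omega$ holds.

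A bond of length at most $\Lambda$ joins equal or adjacent boxes. It lies either in the core or in a single set $H\cup\partial H$, where both ends are truncated to the same interval. The potential drop across it therefore does not increase. Since $E(\varphi)\le E(\psi)$, the bonds longer than $\Lambda$ dissipate no more under $\varphi$ than under $\psi$.

For such a long bond, join the boxes of its ends by a shortest path of boxes. This path has at most $r_{ij}$ members. Consecutive intervals $T_b$ overlap, so $(\psi_i-\psi_j)^2\le r_{ij}\sum_{\rm path}O_b^2$. A given box lies on the paths of at most $Cs^6$ bonds of length at most $s$. The sum of $r_{ij}g_{ij}$ over the long bonds that use it is thus at most $C\Lambda^7g(\Lambda)$. With Eq. (15) and $|H|\le n_H^3$, this gives

$$f(\Lambda)\le C\Lambda^7e^{-\lambda\Lambda/2}\Big[1+\sum_Hn_H^4\,p(\partial H)\Big]\qquad\text{on }\Omega. \tag{16}$$

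It remains to average the bracket, in which the dissipation is correlated with the holes. A box borders at most 26 holes, so $\sum_Hp(\partial H)\le52$. The holes with $n_H\le9\lambda\Lambda$ therefore contribute at most $C(\lambda\Lambda)^4$.

For the larger holes we fill the voids. For a connected set $S$ of $n$ boxes, let $U_S$ be $S$ together with its adjacent boxes. If $S=S_H$, then $p(\partial H)\le p(U_S)$, and each box of $S$ has an empty cell. Also, every point of $S$ is within $4\Lambda$ of a center, which lies in an adjacent good box or in the plate $B$. For each choice of the $n$ empty cells we apply Eq. (13), and then Eq. (12) with $F=p(U_S)$:

$$\Big\langle\sum_{H:\,n_H=n}p(\partial H)\Big\rangle\le M\,512^nZ^{-n}\Big\langle\sum_{|S|=n}p(U_S)\Big\rangle\le54Mq^n .$$

The last step holds because a bond touches $U_S$ for at most $54\cdot71^n$ sets $S$. Since $q\le e^{-2}$, the sum of $n^4Mq^n$ over $n>9\lambda\Lambda$ is bounded by an absolute constant. The average of Eq. (16) over $\Omega$ is thus at most $C(\lambda\Lambda)^{11}e^{-\lambda\Lambda/2}\le Ce^{-\lambda\Lambda/4}$. This completes the proof of Eq. (11), and with it those of Eqs. (4) and (5).

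The exponent 3/4 comes from a competition. A void of radius $r$ around the tip has probability of order $e^{-Czr^3}$, and it allows an error of order $e^{-C\lambda/r}$. To turn this into a proof of Eq. (6), we must show that the rest of the sample conducts well enough, uniformly in $L$.

Fix $\Lambda=L/m$ of order a large constant, depending on $z$, so that $\Omega$ has probability at least 3/4. Draw a segment from the tip to the center of each bottom box. On $\Omega$, the sum of $O_b$ over the boxes met by any one segment is at least 1. Let $w_b$ be the fraction of the segments that meet $b$. It is at most $C(1+d_b)^{-2}$, where $d_b$ is the distance from the tip in units of $\Lambda$, so $\sum w_b^2\le C$. Averaging over the segments and using Eq. (15), we find

$$1\le\sum_bw_b^2n_b^4\ \sum_b\frac{O_b^2}{n_b^4}\le\frac{CG}{g(\Lambda/2)}\sum_bw_b^2n_b^4 .$$

By Eq. (14), $\langle n_b^4\rangle\le C$. Markov's inequality now gives a constant $\beta=\beta(z)$ such that $G\ge e^{-\beta\lambda}$ with probability at least 1/2.

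Put $r=\lambda^{1/4}$, and let $V$ be the ball of radius $r+4$ around the tip. Consider the network of the particles outside $V$. In it, let $G_y$ be the conductance between a particle $y$ and $B$, and $\varphi^y$ the corresponding potential. Let $\mathcal N$ be the set of its particles within $\beta+2$ of $V$. Take a trial potential equal to 1 in $V$ and to $\max_{y\in\mathcal N}\varphi^y$ outside (zero if $\mathcal N$ is empty). The power of a maximum of potentials is at most the sum of their powers. With Eq. (9) this gives

$$G\le\sum_{y\in\mathcal N}G_y+C_zr^3e^{-(\beta+1)\lambda}.$$

Since $|\mathcal N|\le C_zr^3$, for large $\lambda$ there is, with probability at least 1/2, a particle $y\in\mathcal N$ with $G_y\ge e^{-(\beta+1)\lambda}$. This event depends only on the configuration outside $V$.

Given such an outside configuration, label the tip 0, and require that $V$ contain exactly two other particles, $k$ and $j$, with

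$$r\le r_{0k}\le r+1,\qquad r_{ky}\le\beta+10,\qquad 1\le r_{kj}\le2,\qquad 4\le r_{0j}^2-r_{0k}^2\le5 .$$

The volume available to $k$ is at least $c$, and that available to $j$ is then at least $c/r$. The conditional partition function of $V$ is at most $e^{z|V|}$. The requirement therefore has conditional probability at least $e^{-C_zr^3}$.

On this event, Eq. (9) gives $G\le\sum_ig_{0i}\le3g_{0k}$ for large $\lambda$. The resistance between $j$ and $B$ is at most $1/g_{jy}+1/G_y\le e^{C_z\lambda}$. By Dirichlet's principle, $\varphi_j^2\le3g(r)e^{C_z\lambda}$, which is below 1/4 for large $\lambda$. The pair $0,j$ violates Eq. (2), and so

$$1-\frac{G_n}G\ge1-\frac{E_n(\varphi)}{G}\ge\frac{g_{0j}}{12\,g_{0k}}\ge\frac1{12}e^{-5\lambda/2r}.$$

Since $r^3=\lambda/r=\lambda^{3/4}$ and $G/G_n-1\ge1-G_n/G$, this proves Eq. (6).

We can now return to the materials of Ref. [1]. For carbon black we take, as an illustration, spheres with $D=200$ nm and $\xi=2$ nm, so that $\lambda=200$. If $Ng_0/G\le e^{80}$, Eqs. (7)–(9) with $s=1.4$ bound the relative error by $10^{-23}$, however the spheres are arranged. For Ni grains of 4–10 nm and the same $\xi$, we have $\lambda=4$–$10$, and the bound gives no restriction. This agrees with the distinction that Ref. [1] drew between the two materials.

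Equation (5) applies directly to the C-AFM maps, since the distribution of the free particles does not depend on the position of the tip. For any $\eta>0$, the mean fraction of the surface on which $G>(1+\eta)G_n$ is at most $C\eta^{-1}\exp(-c\kappa^{3/4})$. On the rest of the surface, and for all cut-off currents $I_{co}$ at once, the conducting islands of the ACTN lie between those of the nearest-neighbor network at $I_{co}$ and at $I_{co}/(1+\eta)$. Ref. [1] attributed the growth of the islands at low $I_{co}$ either to distant nearest neighbors or to higher-order neighbors. At large $\kappa$, outside this exceptional area, only the former matter.

The chains $\gamma_{ij}$ also show that, for any cut-off distance, the full network and its nearest-neighbor part have identical clusters, and hence the same geometrical threshold. The neglect of higher-order neighbors does not, however, create a threshold by itself. Equation (4) holds both for the lattice, where Ref. [4] finds one, and for the continuum, where it finds none. We have not derived the conductivity exponent or the fractal dimension of the maps, and our results concern ohmic transport governed by Eq. (1).

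In conclusion, the nearest-neighbor picture of tunneling composites is an exact asymptotic property of impenetrable particles. Its worst-case error is given by Eq. (3). In equilibrium and lattice composites it holds at every concentration and in the thermodynamic limit, both for the bulk conductance and for local current measurements.

**References**

[1] D. Toker, D. Azulay, N. Shimoni, I. Balberg, and O. Millo, Phys. Rev. B **68**, 041403(R) (2003).

[2] G. Ambrosetti, C. Grimaldi, I. Balberg, T. Maeder, A. Danani, and P. Ryser, Phys. Rev. B **81**, 155434 (2010).

[3] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[4] G. Ambrosetti, I. Balberg, and C. Grimaldi, Phys. Rev. B **82**, 134201 (2010).

[5] A. Faggionato, arXiv:2301.06318.

[6] L. Berlyand and A. Kolpakov, Arch. Ration. Mech. Anal. **159**, 179 (2001).

[7] J. Alman, T. Chu, A. Schild, and Z. Song, arXiv:2011.02466.

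[8] K. R. Gabriel and R. R. Sokal, Syst. Zool. **18**, 259 (1969).

[9] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Ch. 2.

[10] X.-Y. Li, P.-J. Wan, and Y. Wang, in *Proceedings of the 10th International Conference on Computer Communications and Networks* (IEEE, 2001).

[11] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

[12] P. Antal and A. Pisztora, Ann. Probab. **24**, 1036 (1996).

[13] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013), Lemma 2; arXiv:0711.1713.
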